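# BROWNIAN MOVING AVERAGES AND THE CHARACTERIZATION OF CONDITIONAL FULL SUPPORT

Claude

*Autonomous unpublished manuscript*

We determine which continuous Gaussian processes with stationary increments have *conditional full support*, in any dimension and on any time interval. Such a process has this property on all bounded intervals if and only if, on each of them, it has the law of a nondegenerate Brownian moving average. In dimension one, the maximal time horizon of the property equals the exponential type of the spectral measure.

## 1. Introduction

### 1.1. *Overview.*

Guasoni, Rásonyi and Schachermayer [7] solved the superreplication problem under small proportional transaction costs for continuous price processes with *conditional full support* (CFS). A continuous $\mathbb R^d$-valued process $X$ with natural filtration $(\mathcal F_t)$ has CFS on $[0,T]$ if, for every $t<T$,

$$\operatorname{supp}\operatorname{Law}(X_u;\ t\le u\le T\mid\mathcal F_t)=C_{X_t}[t,T]\qquad\text{a.s.}$$

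Here $C_x[t,T]$ consists of the continuous $\mathbb R^d$-valued paths starting at $x$.

Cherny [4] established CFS for every nonzero one-dimensional Brownian moving average. Gasbarra, Sottinen and van Zanten [6] then considered one-dimensional Gaussian processes with stationary increments. They proved CFS when the logarithmic integral of the spectral density converges at high frequencies, and disproved it for sufficiently light spectral tails. These conditions settle the case of densities asymptotic to $c_1\lambda^pe^{-c_2\lambda^q}$, but they are not complementary. Pakkanen, Sottinen and Yazigi [9] treated multivariate moving averages, including Lévy-driven ones, under the hypothesis that $0$ lies in the support of the convolution determinant of the kernel.

### 1.2. *Goal of the paper.*

We give necessary and sufficient conditions. Throughout, $X=(X_t)_{t\ge0}$ is a continuous centered $\mathbb R^d$-valued Gaussian process with stationary increments and $X_0=0$. Its spectral measure $\mu$ takes values in the nonnegative definite matrices and satisfies

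$$\mathsf EX_sX_t^\top=\int_{\mathbb R}\frac{(e^{is\lambda}-1)(e^{-it\lambda}-1)}{\lambda^2}\,\mu(d\lambda),\qquad\int_{\mathbb R}\frac{\operatorname{tr}\mu(d\lambda)}{1+\lambda^2}<\infty .$$

We use the notation

$$L\psi(z)=\int e^{zu}\psi(u)\,du,\qquad\tilde f(z)=\int_0^\infty e^{-zu}f(u)\,du,\qquad\|G\|_\mu^2=\int G(i\lambda)^\top\mu(d\lambda)\overline{G(i\lambda)},$$

and $\mathcal D_S=C_c^\infty((0,S);\mathbb C^d)$. We regard $L^2(\mu)$ as a space of functions on the imaginary axis. For $d=1$, the *exponential type* of $\mu$ is

$$\tau(\mu)=\inf\{S>0: L\mathcal D_S\text{ is dense in }L^2(\mu)\}\in[0,\infty].$$

A *Brownian moving average* is a process

$$Y_t=\int_{-\infty}^t(f(t-s)-f(-s))\,dB_s,\qquad t\ge0.\tag{1.1}$$

Here $B$ is a standard $d$-dimensional Brownian motion, and the real $d\times d$ matrix function $f$ vanishes on $(-\infty,0)$ and makes the integrands square integrable. The $L^2[0,n]$-norm of $f$ then grows at most polynomially, so $\tilde f$ is defined for $\operatorname{Re}z>0$. We call $Y$ *nondegenerate* if $\det\tilde f\not\equiv0$. For $d=1$ this is the hypothesis of [4], with the kernel reflected.

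Our main result is the following.

**THEOREM 1.1.** *For $T\in(0,\infty]$, the following conditions are equivalent:*

(a) *$X$ has CFS on $[0,S]$ for every $S<T$.*

(b) *For every $S<T$, there is a nondegenerate Brownian moving average with the same law as $X$ on $[0,S]$.*

(c) *For all $i$ and all $0\le s<t<T$,*
$$\operatorname{Var}(X^i_t\mid X^i_u,\ u\le s;\ X^j_u,\ u\le t,\ j\ne i)>0.$$

(d) *For every $S<T$ and $v\in\mathbb R^d$, the laws of $(X_t)_{t\le S}$ and $(X_t+(e^t-1)v)_{t\le S}$ are equivalent.*

*If $d=1$, they are also equivalent to*

(e) $\tau(\mu)\ge T$.

The implication (b)⇒(a) contains the theorem of [4], and (a)⇒(b) is its converse. For $d=1$, condition (c) is the variance criterion that holds in discrete time and, by [4, Example 3.1], fails for general continuous Gaussian processes. Thus stationarity of the increments restores it. For $d>1$, processes (1.1) and the natural filtration, the hypothesis of [9] is weakened to the convolution determinant being nonzero somewhere.

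Poltoratski [10] has expressed $\tau(\mu)$ in terms of the distribution of the mass of $\mu$, and by (e) his formula also decides CFS. He further showed in [11] that a measure with bounded density has type $0$ or $\infty$. Hence a one-dimensional process with bounded spectral density has CFS either on every interval or on none.

Let $T^*$ be the largest $T$ for which (a) holds, with $T^*=0$ if there is none. CFS holds on $[0,T]$ for $T<T^*$ and fails for $T>T^*$. Our second theorem also covers $T=T^*$, where both outcomes occur (Example 4.2).

Let $\mathcal C_t$ be the class of entire functions $F:\mathbb C\to\mathbb C^d$ of exponential type such that

$$\int\frac{\log^+|F(i\lambda)|}{1+\lambda^2}\,d\lambda<\infty,\qquad\limsup_{p\to+\infty}\frac{\log|F(p)|}p\le t,\qquad\limsup_{p\to+\infty}\frac{\log|F(-p)|}p\le0 .$$

Let $\mathcal E_T$ consist of the sums $L\psi+F$, where $\psi$ has bounded variation and is supported by $[0,T]$, and $F\in\mathcal C_t$ for some $t\in[0,T)$.

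**THEOREM 1.2.** *Let $0<T<\infty$. Then $X$ has CFS on $[0,T]$ if and only if $T\le T^*$ and $\|G\|_\mu>0$ for every nonzero $G\in\mathcal E_T$. In particular, if $d=1$ and $\operatorname{supp}\mu$ has a finite accumulation point, then $X$ has CFS on $[0,T]$ if and only if $T\le\tau(\mu)$.*

Several ingredients of the proofs are borrowed. The use of Titchmarsh's theorem comes from [4], and convolution determinants were applied to CFS in [9]. Lemmas 2.5 and 2.6 are a version of the maximum entropy construction in the Krein–de Branges theory (see [1, 2, 5]), written with the characteristic function of a contraction [12]. The Cauchy integral argument in Section 3 belongs to the same theory. The new point is that CFS, or merely (c), forces the situation in which this construction applies.

## 2. Proof of Theorem 1.1

We use the following classical results.

- *Titchmarsh's theorem* [13]. For nonzero $g_1,g_2\in L^1_{\rm loc}(\mathbb R_+)$, one has $\inf\operatorname{supp}(g_1*g_2)=\inf\operatorname{supp}g_1+\inf\operatorname{supp}g_2$.
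- *Gaussian measures* [3, Theorems 2.4.5 and 3.6.1]. A shift of a centered Gaussian law on a separable Banach space is equivalent to that law exactly when the shift lies in the Cameron–Martin space. The closure of this space is the support of the law.
- *Krein's theorem* [8, Lecture 16]. An entire function $F$ has exponential type and a convergent integral of $\log^+|F|$ against the Poisson measure on a given line if and only if $\log^+|F|$ has harmonic majorants in both half-planes bounded by that line. If such an $F$ is bounded on a perpendicular line, it has type zero and is therefore constant.

We write $a\cdot b=\sum a^ib^i$, and $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ refer to complex $L^2(\mathsf P)$. Let $H_S$ be the closed span of the variables $X^i_u$, $u\le S$, and let $H$ be that of all $X^i_u$. For $\psi$ of bounded variation with compact support in $\mathbb R_+$, put $X(\psi)=-\int X_u\cdot d\psi(u)$. Then

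$$\|X(\psi)\|=\|L\psi\|_\mu .\tag{2.1}$$

Hence $X(\psi)\mapsto L\psi$ extends to an isometry of $H$ into $L^2(\mu)$, which we call the *spectral image*.

If $\psi$ is supported by $[0,S]$, it is an $L^1$-limit of functions $\varphi_n\in\mathcal D_S$ with uniformly bounded variations. Then $L\varphi_n\to L\psi$ pointwise, and $X(\varphi_n)\to X(\psi)$ by dominated convergence in (2.1). In particular, $X(\mathcal D_S)$ is dense in $H_S$.

For real $\xi\in H$, the path $h_\xi(u)=\mathsf E\xi X_u$ is continuous and grows at most linearly. Let $\mathcal K_t$ be the space of those $h_\xi$ that vanish on $[0,t]$, that is, those with $\xi\perp H_t$.

**LEMMA 2.1.** *$X$ has CFS on $[0,T]$ if and only if, for every $t<T$, there is no nonzero $\mathbb R^d$-valued measure $\nu$ on $(t,T]$ annihilating $\mathcal K_t$. A measure $\nu$ annihilates $\mathcal K_t$ if and only if $\int X_u\cdot\nu(du)\in H_t$.*

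PROOF. Take the conditional expectation in $C[0,T]$ and put $Z=X-\mathsf E(X\mid\mathcal F_t)$. This continuous Gaussian process is independent of $\mathcal F_t$, and its Cameron–Martin space is the restriction of $\mathcal K_t$. The conditional law of $X$ is a translate of the law of $Z$. So CFS means that $\mathcal K_t$ is dense in $C_0[t,T]$, and the Hahn–Banach theorem gives the first assertion. The second follows from $\int h_\xi\cdot d\nu=\mathsf E\,\xi\int X\cdot d\nu$. □

**LEMMA 2.2.** *Suppose that $X$ has the law of a nondegenerate Brownian moving average on $[0,S]$. Then $X$ has CFS on $[0,S]$, and the inequality in* (c) *holds for $s<t\le S$.*

PROOF. Let $g$ be the locally bounded matrix function, zero on $(-\infty,0)$, with $\tilde g(z)=z^{-1}\operatorname{adj}\tilde f(z)$. Its entries are signed sums of convolutions of $1_{\mathbb R_+}$ with entries of $f$. Then $f*g=kI$, where $\tilde k(z)=z^{-1}\det\tilde f(z)$. The function $k$ is continuous, vanishes on $(-\infty,0]$ and is not identically zero. Put $a=\inf\operatorname{supp}k$ and $\kappa(u)=k(u+a)$.

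For $r\in[0,S]$ and $v\in\mathbb R^d$, the variable $\zeta=\int_{r-a}^Sg(s-r+a)v\cdot dB_s$ satisfies

$$\mathsf E\zeta Y_u=\kappa(u-r)v,\qquad u\in[0,S].$$

Project $\zeta$ onto the span of $(Y_u)_{u\le S}$ and use the equality of laws. We find that $\kappa(\cdot-r)v$ coincides on $[0,S]$ with some $h_\xi$, and this $h_\xi$ belongs to $\mathcal K_t$ whenever $r\ge t$.

Let a measure $\nu$ on $(t,S]$ annihilate $\mathcal K_t$. Then $\int\kappa(u-r)\nu(du)=0$ for $r\in[t,S]$. Integrating in $r$, we see that the convolution of $\kappa$ with $y\mapsto\nu([S-y,S])$ vanishes on $[0,S-t]$. Since $\inf\operatorname{supp}\kappa=0$, Titchmarsh's theorem gives $\nu=0$. This proves CFS.

Finally, take $v=e_i$ and $r\in[s,t)$ with $\kappa(t-r)\ne0$. The corresponding $\xi$ is orthogonal to all the conditioning variables in (c), but not to $X^i_t$. □

We now turn to the converse.

**LEMMA 2.3.** *Let $0<S<S'$. Suppose that $X$ has CFS on $[0,S']$, or that the inequality in* (c) *holds for $s=S$, $t=S'$ and all $i$. Then, for some $p>0$, the vectors $\tilde h(p)$, $h\in\mathcal K_S$, span $\mathbb R^d$.*

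PROOF. Let $m$ be the maximal dimension of this span over $p>0$. Either hypothesis gives $\mathcal K_S\ne\{0\}$, so $m\ge1$. Suppose that $m<d$.

Choose $h_1,\dots,h_m\in\mathcal K_S$ and $m$ rows for which the minor of $[\tilde h_1,\dots,\tilde h_m]$ is not identically zero. Add one more row and the column $\tilde h$, where $h\in\mathcal K_S$ is arbitrary. The resulting determinant vanishes for all $p>0$. Expansion in the last column gives $\tilde b(p)\cdot\tilde h(p)=0$. Here $b:\mathbb R_+\to\mathbb R^d$ is continuous, is not identically zero and does not depend on $h$. Its nonzero components are, up to sign, minors of $[h_1,\dots,h_m]$ with products replaced by convolutions. Thus

$$\sum_jb^j*h^j\equiv0\qquad\forall h\in\mathcal K_S.\tag{2.2}$$

Put $a=\inf\operatorname{supp}b$. Evaluating (2.2) at $a+S'$ yields

$$\int_S^{S'}b(a+S'-u)\cdot h(u)\,du=0\qquad\forall h\in\mathcal K_S .$$

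The measure $b(a+S'-u)\,du$ on $(S,S']$ is nonzero. By Lemma 2.1, this excludes the first hypothesis.

Under the second hypothesis, choose $i$ with $\inf\operatorname{supp}b^i=a$. Let $\xi$ be $X^i_{S'}$ minus its conditional expectation given the variables in (c). Then $h=h_\xi$ belongs to $\mathcal K_S$, the components $h^j$ with $j\ne i$ vanish on $[0,S']$, and $h^i(S')>0$. By (2.2), $b^i*h^i=0$ on $[0,a+S']$. Since $\inf\operatorname{supp}h^i<S'$, this contradicts Titchmarsh's theorem. □

**LEMMA 2.4.** *If $p>0$ and the vectors $\tilde h(p)$, $h\in\mathcal K_S$, span $\mathbb R^d$, then, for some constant $c$,*

$$|L\varphi(p)|\le c\|X(\varphi)\|\qquad\forall\varphi\in\mathcal D_S.\tag{2.3}$$

PROOF. Let $h=h_\xi\in\mathcal K_S$. For $u\in[0,S]$ we have $\int_0^\infty e^{-ps}h(u+s)\,ds=e^{pu}\tilde h(p)$. Therefore

$$\int_0^\infty e^{-ps}\,\mathsf E\bigl[\xi X(\varphi(\cdot-s))\bigr]\,ds=-\int_0^S e^{pu}\varphi'(u)\cdot\tilde h(p)\,du=p\,L\varphi(p)\cdot\tilde h(p).$$

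By stationarity of the increments, the left-hand side has modulus at most $\|\xi\|\|X(\varphi)\|/p$. Apply this to $d$ paths for which the vectors $\tilde h(p)$ form a basis. □

**LEMMA 2.5.** *Suppose that* (2.3) *holds for some $p>0$. Then $X(\varphi)\mapsto L\varphi$ extends to a linear map $x\mapsto Lx$ from $H_S$ into $\mathcal C_S$. The function $Lx$ is the spectral image of $x$, and $|Lx(z)|\le c(z)\|x\|$ with a locally bounded function $c$.*

PROOF. For every $z\in\mathbb C$,

$$\{\varphi\in\mathcal D_S:L\varphi(z)=0\}=\{\eta'+z\eta:\eta\in\mathcal D_S\},\tag{2.4}$$

as is seen by taking $\eta(u)=e^{-zu}\int_0^ue^{zr}\varphi(r)\,dr$.

By (2.3), $X(\varphi)\mapsto L\varphi(p)$ extends to a bounded surjection $H_S\to\mathbb C^d$. By (2.4), its kernel is the closure of $\{X(\eta'+p\eta)\}$. The orthogonal complement $N$ of the kernel has a real orthonormal basis $n_1,\dots,n_d$. Put $Px=(\langle x,n_j\rangle)_{j\le d}$.

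By (2.1), the map $X(\eta'+p\eta)\mapsto X(\eta'-p\eta)$ is isometric. Extend it by continuity to $N^\perp$ and by zero on $N$, and denote the resulting contraction by $V$. Iterating the identity $\|x\|^2=|Px|^2+\|Vx\|^2$, we get

$$\|x\|^2=\sum_{k\ge0}|PV^kx|^2+\lim_{k\to\infty}\|V^kx\|^2.\tag{2.5}$$

For $\operatorname{Re}z>0$, put $w=(z-p)/(z+p)$ and

$$A_x(z)=P(I-wV)^{-1}x=\sum_{k\ge0}w^kPV^kx .$$

By (2.5) and the Cauchy–Schwarz inequality,

$$|A_x(z)|\le\frac{|z+p|}{2\sqrt{p\operatorname{Re}z}}\,\|x\|.\tag{2.6}$$

Next, $(I-wV)X(\eta'+p\eta)=(1-w)X(\eta'+z\eta)$ and $PX(\eta'+p\eta)=0$. In view of (2.4), $A_{X(\varphi)}(z)=0$ whenever $L\varphi(z)=0$. Hence there is a matrix $M(z)$ such that

$$A_{X(\varphi)}(z)=M(z)L\varphi(z)\qquad\forall\varphi\in\mathcal D_S.\tag{2.7}$$

The matrix $M(p)$ is invertible, because $A_x(p)=Px$ and $P$ maps $X(\mathcal D_S)$ onto $\mathbb C^d$.

Fix a nonzero scalar test function $\chi\ge0$ on $(0,S)$. The matrix $R(z)=L\chi(z)M(z)$ has the analytic columns $A_{X(\chi e_j)}(z)$, and $\det R(p)\ne0$. Fix $\sigma>0$. By (2.6), the nonzero analytic function $\Delta(z)=(z+p)^{-d}\det R(z)$ is bounded for $\operatorname{Re}z\ge\sigma$. Consequently, $\log|\Delta(\sigma+i\lambda)|$ is integrable against $d\lambda/(1+\lambda^2)$.

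By (2.7), $(\det R)L\varphi=L\chi\,(\operatorname{adj}R)A_{X(\varphi)}$. Together with (2.6), this gives

$$|L\varphi(\sigma+i\lambda)|\le e^{\omega(\lambda)}\|X(\varphi)\|,\qquad\omega(\lambda)=\log^+\frac{c_\sigma}{|\Delta(\sigma+i\lambda)|},$$

with a constant $c_\sigma$ independent of $\varphi$.

The function $L\varphi$ is bounded for $\operatorname{Re}z\le\sigma$, and $e^{-S(z-\sigma)}L\varphi(z)$ is bounded for $\operatorname{Re}z\ge\sigma$. Let $U$ be the Poisson integral of $\omega$ in each of these half-planes. Subharmonicity yields

$$|L\varphi(z)|\le\|X(\varphi)\|\exp\{S(\operatorname{Re}z-\sigma)^++U(z)\},\qquad\operatorname{Re}z\ne\sigma.\tag{2.8}$$

Since $\sigma>0$ is arbitrary, we obtain a locally uniform bound on the whole plane. Thus $Lx$ is defined by continuity, is entire and satisfies (2.8) with $\|x\|$ in place of $\|X(\varphi)\|$.

By Krein's theorem, $Lx$ has exponential type. The other conditions defining $\mathcal C_S$ follow from (2.8): $U$ is nonnegative and harmonic for $\operatorname{Re}z<\sigma$, and $U(z)=o(|z|)$ along the real axis.

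Finally, if $X(\varphi_n)\to x$, Fatou's lemma and (2.1) give $\|L\varphi_n-Lx\|_\mu\le\|X(\varphi_n)-x\|\to0$. So $Lx$ is the spectral image of $x$. □

**LEMMA 2.6.** *Suppose that* (2.3) *holds for some $p>0$. Then $X$ has the law of a nondegenerate Brownian moving average on $[0,S]$.*

PROOF. We keep the notation of the preceding proof. We first show that the limit in (2.5) is zero.

By continuity, $A_x=M\,Lx$ for all $x\in H_S$. Let $K$ be the entire matrix function with columns $Ln_j$. Since $A_{n_j}\equiv e_j$, we have $MK=I$. Thus $M(z)$ and $K(z)$ are invertible, and

$$Lx(z)=K(z)A_x(z),\qquad\operatorname{Re}z>0.\tag{2.9}$$

By Lemma 2.5, the map $x\mapsto Lx(-p)$ is also bounded. By (2.4), its kernel is the range of $V$. The orthogonal complement of this range has an orthonormal basis $n_1',\dots,n_d'$. The adjoint $V^*$ annihilates these vectors and sends $X(\eta'-p\eta)$ to $X(\eta'+p\eta)$. Define $P'$ and $K'$ from the $n_j'$ as $P$ and $K$ were defined from the $n_j$. The derivation of (2.7) and (2.9), with $-p$ in place of $p$, gives

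$$Lx(z)=K'(z)\sum_{k\ge0}w^{-k}P'V^{*k}x,\qquad\operatorname{Re}z<0.\tag{2.10}$$

Let $\Theta(w)$, $|w|<1$, be the matrix with entries $\Theta_{ij}(w)=\sum_k\langle V^kn_j',n_i\rangle w^k$. By (2.5), they belong to the Hardy space $H^2$ of the disc. Taking $x=n_j'$ in (2.9) and $x=n_i$ in (2.10), we obtain

$$K'(z)=K(z)\Theta(w)\quad(|w|<1),\qquad K(z)=K'(z)\Theta(1/\bar w)^*\quad(|w|>1).$$

Passing to radial limits gives $K=K\Theta\Theta^*$ a.e. on the unit circle. As $\det K$ is a nonzero entire function, $\Theta$ is unitary a.e. there. Parseval's identity now yields $\sum_k|PV^kn_j'|^2=1$, so $V^kn_j'\to0$ by (2.5).

The vectors $V^mn_j'$, $m\ge0$, $j\le d$, span a dense subspace of $H_S$. Indeed, if $x$ is orthogonal to all of them, then $Lx\equiv0$ by (2.10), and $\|x\|=\|Lx\|_\mu=0$. Since $V$ is a contraction, it follows that $V^kx\to0$ for every $x\in H_S$.

We now construct the kernel. Let $(\ell_k)$ be the orthonormal Laguerre basis of $L^2(\mathbb R_+)$, for which $\tilde\ell_k(z)=\sqrt{2p}\,w^k/(z+p)$. By (2.5), the map

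$$Jx=\sum_{k\ge0}(PV^kx)\,\ell_k$$

is an isometry of $H_S$ into $L^2(\mathbb R_+;\mathbb C^d)$. It takes real variables to real functions, and

$$\widetilde{Jx}(z)=Q(z)Lx(z),\qquad Q(z)=\frac{\sqrt{2p}}{z+p}M(z).$$

For $t\le S$ and $v\in\mathbb R^d$, we have $L(v\cdot X_t)(z)=v(e^{zt}-1)/z$. Let $g$ be the matrix function with columns $JX^j_S$, extended by zero to $(-\infty,0)$, and put

$$f(r)=\sum_{k\ge0}g(r-kS)^\top .$$

Then $\tilde f(z)^\top=\tilde g(z)/(1-e^{-zS})=e^{zS}Q(z)/z$, which is invertible. Comparing Laplace transforms, we get

$$J(v\cdot X_t)(r)=\bigl(f(r-S+t)-f(r-S)\bigr)^\top v,\qquad t\in[0,S].$$

Substitute $r=S-s$. We see that $f(t-\cdot)-f(-\cdot)$ is square integrable for $t\le S$, and hence, by summing translates, for all $t\ge0$. Since $J$ is an isometry, the process (1.1) has the same covariance as $X$ on $[0,S]$. □

PROOF OF THEOREM 1.1. By Lemma 2.2, (b) implies (a) and (c). By Lemmas 2.3 and 2.4, each of (a) and (c) implies that, for every $S<T$, inequality (2.3) holds with some $p>0$. Lemma 2.6 then gives (b), and Lemma 2.5 gives (2.3) with $p=1$.

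By the Riesz representation theorem, (2.3) with $p=1$ holds if and only if, for each $v\in\mathbb R^d$, there is a real $\xi\in H_S$ with $\mathsf E\xi X(\varphi)=v\cdot L\varphi(1)$ for all $\varphi\in\mathcal D_S$. This identity says that $h_\xi(u)=(e^u-1)v$ on $[0,S]$. By the Cameron–Martin theorem, (d) is therefore equivalent to (2.3) with $p=1$ for all $S<T$. In particular, (d) implies (b) by Lemma 2.6. So (a)–(d) are equivalent.

Now let $d=1$, and denote by $W_S$ the closure of $L\mathcal D_S$ in $L^2(\mu)$. If (c) holds, then $H_S\ne H$ for $S<T$. Hence $W_S\ne L^2(\mu)$, which is (e).

Conversely, let $0<S<\tau(\mu)$, and suppose that $H_S=H$. Then $W_S$ contains $L\varphi$ for all test functions $\varphi$ on $(0,\infty)$. The antilinear isometry $G(i\lambda)\mapsto e^{iS\lambda}\overline{G(i\lambda)}$ corresponds to the time reflection $u\mapsto S-u$ and preserves $W_S$. So $W_S$ also contains $L\varphi$ for all test functions on $(-\infty,S)$, and hence for all test functions on $\mathbb R$. These transforms are dense in $L^2(\mu)$, contrary to $S<\tau(\mu)$.

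Thus $\mathcal K_S$ contains a nonzero $h$, and $\tilde h(p)\ne0$ for some $p>0$. Lemmas 2.4 and 2.6 show that (e) implies (b). □

## 3. Proof of Theorem 1.2

**LEMMA 3.1.** *Let $0\le t<S$, and let $F\in\mathcal C_t$ satisfy $\|F\|_\mu<\infty$. Let $\xi\in H$ be real and orthogonal to $H_S$. Then the spectral image of $\xi$ is orthogonal to $F$. If, moreover, $\|F\|_\mu=0$, then $F(p)\cdot\tilde h_\xi(p)=0$ for all $p>0$.*

PROOF. Let $g$ be the spectral image of $\xi$, and put $\rho(d\lambda)=\mu(d\lambda)\overline{g(i\lambda)}$. By the Cauchy–Schwarz inequality, the measures $\rho(d\lambda)/(1+|\lambda|)$ and $F(i\lambda)\cdot\rho(d\lambda)$ are finite. Set

$$\Gamma(z)=\int\frac{\rho(d\lambda)}{z-i\lambda},\qquad\operatorname{Re}z\ne0 .$$

Since $h_\xi(u)=\int(e^{iu\lambda}-1)(i\lambda)^{-1}\rho(d\lambda)$, we have $\Gamma(p)=p\tilde h_\xi(p)$ for $p>0$. As $p\to+\infty$, it follows that $\Gamma(p)=O(e^{-Sp})$. Also $\Gamma(-p)\to0$ by dominated convergence.

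For $0<\varepsilon<S-t$, put $F_\varepsilon(z)=e^{\varepsilon z}F(z)$. Then $F_\varepsilon\cdot\Gamma$ decays exponentially in both directions of the real axis. Consider the entire function

$$q(z)=\int\frac{F_\varepsilon(z)-F_\varepsilon(i\lambda)}{z-i\lambda}\cdot\rho(d\lambda)=F_\varepsilon(z)\cdot\Gamma(z)-\int\frac{F_\varepsilon(i\lambda)\cdot\rho(d\lambda)}{z-i\lambda}.$$

In each of the half-planes $\pm\operatorname{Re}z>0$, the Cauchy integrals are linear combinations of analytic functions with nonnegative real part. Hence $\log^+|q|$ has harmonic majorants there. Moreover, $q$ tends to zero in both directions of the real axis. By Krein's theorem, $q\equiv0$, that is,

$$F_\varepsilon(p)\cdot\Gamma(p)=\int\frac{F_\varepsilon(i\lambda)\cdot\rho(d\lambda)}{p-i\lambda},\qquad p>0.$$

Multiply by $p$, let $p\to\infty$, and then let $\varepsilon\to0$. This gives $\int F(i\lambda)\cdot\rho(d\lambda)=0$, which is the first assertion. If $\|F\|_\mu=0$, the right-hand side of the last display vanishes, which gives the second. □

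PROOF OF THEOREM 1.2. CFS on $[0,T]$ implies $T\le T^*$, so we assume this inequality. Then the conclusions of Lemmas 2.3–2.5 hold for every $S\in(0,T)$.

Suppose that CFS fails on $[0,T]$. By Lemma 2.1, there are $t<T$ and a nonzero measure $\nu$ on $(t,T]$ with $x=\int X\cdot d\nu\in H_t$. We have $x=X(\psi)$, where $\psi(u)=\nu((u,T])$ on $[0,T]$ and $\psi=0$ elsewhere. Choose $S\in(t,T)$ such that $\psi$ is not a.e. zero on $(S,T)$.

By Lemma 2.5, $G=L\psi-Lx$ belongs to $\mathcal E_T$, and $\|G\|_\mu=0$. By the Paley–Wiener theorem,

$$\limsup_{p\to+\infty}p^{-1}\log|L\psi(p)|=\sup\operatorname{supp}\psi>S.$$

Since $Lx\in\mathcal C_S$, the function $G$ is nonzero.

Conversely, suppose that $G=L\psi+F$ is nonzero, where $F\in\mathcal C_t$, $t<T$ and $\|G\|_\mu=0$. Fix $t<S<S'<T$. As $F=-L\psi$ in $L^2(\mu)$, Lemma 3.1 shows that $X(\psi)$ is orthogonal to $H\ominus H_S$. Thus $X(\psi)\in H_S$.

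The function $\psi$ cannot vanish a.e. on $(S,T)$. Otherwise $G\in\mathcal C_S$, and Lemma 3.1 gives $G(p)\cdot\tilde h(p)=0$ for all $h\in\mathcal K_{S'}$ and $p>0$. By Lemma 2.3 and continuity, the vectors $\tilde h(p)$ span $\mathbb R^d$ for all $p$ in some interval. This forces $G\equiv0$.

So the restriction $\nu$ of $d\psi$ to $(S,T]$ is nonzero, and $\int X\cdot d\nu\in H_S$. Applying Lemma 2.1 to the real or imaginary part of $\nu$, we conclude that CFS fails.

Finally, if $d=1$, then $T^*=\tau(\mu)$, and $\|G\|_\mu=0$ means that $G(i\lambda)=0$ on $\operatorname{supp}\mu$. This is impossible for a nonzero entire function if the support has a finite accumulation point. □

## 4. Examples

The first example lies outside the sufficient conditions of [4] and [6]. It also shows that the kernel in (b) must be allowed to depend on $S$.

**EXAMPLE 4.1.** Let $d=1$, and let $\mu$ be any symmetric, locally finite, $2\pi$-periodic measure whose support has infinitely many points in a period. Then $\mathsf EX_t^2=O(t)$ as $t\to0$, so $X$ has a continuous version.

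Given a positive integer $N$, a dimension count provides a nonzero periodic $g\in L^2_{\rm loc}(\mu)$ with

$$\int_{[0,2\pi)}e^{in\lambda}g(\lambda)\,\mu(d\lambda)=0,\qquad|n|\le N.$$

Let $\beta$ be a strictly positive Schwartz function whose Fourier transform is supported by $[-1,1]$. Then $\beta g$ is a nonzero element of $L^2(\mu)$, and the Fourier transform of $\beta g\mu$ vanishes on $(-N,N)$. Hence $\tau(\mu)=\infty$, and $X$ has CFS on every interval.

Here $\mu$ may be purely atomic, singular continuous, or absolutely continuous with a gap in every period. In none of these cases is $X$ a Brownian moving average on the whole half-line, since a nonzero moving average has an a.e. positive spectral density.

The second example shows that a single atom can decide the critical case.

**EXAMPLE 4.2.** Let $X$ be a Brownian motion on $[0,1]$, continued by $X_{t+1}=X_t+X_1$, and let $X'_t=X_t-tX_1$. The spectral measures are $\mu=\sum_{k\in\mathbb Z}\delta_{2\pi k}$ and $\mu'=\mu-\delta_0$. Both processes are determined by their paths on $[0,1]$. On each shorter interval, both have laws equivalent to Wiener measure. Thus $T^*=1$ in both cases.

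The process $X$ has CFS on $[0,1]$, while $X'$ does not, because $X'_1=0$. The obstruction in Theorem 1.2 is $G(z)=(e^z-1)/z$.

The last example explains why the other coordinates appear in (c).

**EXAMPLE 4.3.** Let $Z$ be a stationary Ornstein–Uhlenbeck process, and put

$$X_t=\Bigl(Z_t-Z_0,\ \int_0^tZ_u\,du\Bigr).$$

For $v\ne0$, the process $v\cdot X$ is a moving average whose kernel is a nontrivial combination of a constant and an exponential. Hence it has CFS on every interval, and the conditional covariance matrix of $X_t$ given $\mathcal F_s$ is positive definite for all $s<t$. However, the first coordinate is determined by the second. So (c) fails, and $X$ has CFS on no interval.
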